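\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S^2}
\newcommand{\bH}{\mathbb H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title[Symmetry breaking in the bilayer-couple model]{Symmetry breaking for nearly spherical vesicles in the bilayer-couple model}
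\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bilayer-couple model for vesicles, in which the Willmore energy is minimized at fixed area, volume and total mean curvature. We prove that near the sphere the oblate and prolate minimizers are connected by a phase of triaxial minimizers, as predicted in the early 1990s. We also find the leading order of the minimal energy in the whole region where it is close to that of the sphere.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the bilayer-couple model of Svetina and \v{Z}ek\v{s} \cite{SZ}, a lipid vesicle is a closed surface $\Sigma\subset\R^3$ which minimizes the bending energy
\[
\int_\Sigma H^2\,d\mathcal H^2
\]
at fixed area, enclosed volume and total mean curvature. The last constraint expresses that the two monolayers have a fixed difference of area. A characteristic prediction of this model is that vesicles of spherical topology need not be axisymmetric. Formal expansions and numerical computations \cite{SBL,HBHSZ,HSZ} indicate that, as the total mean curvature increases, a nearly spherical vesicle passes continuously from an oblate to a prolate shape through shapes with three different axes. Farther from this transition one expects stomatocytes on one side and pears on the other.

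The rigorous theory has mostly dealt with two of the three constraints. For fixed area and volume, existence of minimizers was studied in \cite{Schy,KMR}, and bifurcation of critical points from the sphere in \cite{NT}. For fixed area and total mean curvature, Scharrer and West \cite{SW} proved existence for a large set of constraints and began the study of the minimal energy near the sphere. We are not aware of a proof that the triaxial shapes are minimizers. In this paper we establish the predicted transition, with no assumption on the symmetry or the topology of the competitors.

\subsection{Notation and main results}
The symbol $\les$ denotes an inequality up to a universal factor, and $\sim$ the corresponding two-sided bound. We write $\av{g}$ for the mean of $g$ over $\bS$. Norms on $\bS$ refer to the normalized measure, and $\|\cdot\|=\|\cdot\|_2$.

By a surface we mean the smooth connected boundary $\Sigma$ of a bounded open set $E\subset\R^3$. Let $4\pi r^2$ be its area and $H$ the sum of its principal curvatures, with $H=2$ on $\bS$. We use three scale invariant quantities, all equal to $1$ on round spheres:
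\begin{itemize}
\item the Willmore energy $w(\Sigma)=\frac1{16\pi}\int_\Sigma H^2\,d\mathcal H^2$;
\item the reduced volume $v(\Sigma)=3|E|/(4\pi r^3)$;
\item the reduced total mean curvature $m(\Sigma)=\frac1{8\pi r}\int_\Sigma H\,d\mathcal H^2$.
\end{itemize}
Since $m-1$ and $(1-v)/3$ agree to second order at the sphere, we replace $(v,m)$ by
\[
q=\frac{1-v}{3},\qquad \delta=m-1-q .
\]
For $q>0$ and $\delta\in\R$, the bilayer-couple problem is
\begin{equation}\label{eq:main}
\beta(q,\delta)=\inf\{w(\Sigma)\ :\ q(\Sigma)=q,\ \delta(\Sigma)=\delta\}.
\end{equation}

We first describe the minimal energy. Let $X$ be the space of $u\in H^2(\bS)$ with $\av{u}=0$ and $\av{ux}=0$. We set
\[
\cW(u)=\tfrac14\av{(\Delta u)^2-2|\nabla u|^2},\quad
\cQ(u)=\tfrac14\av{|\nabla u|^2-2u^2},\quad
\cC(u)=\tfrac13\av{u\det(\nabla^2u+u\,{\rm Id})},
\]
and then
\[
\cE(\tau)=\inf\{\cW(z)\ :\ z\in X,\ \cQ(z)=1,\ \cC(z)=\tau\}.
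\]
Two constants will appear:
\[
\tau_*=\frac{20\sqrt5}{21},\qquad
K=4\sqrt\pi\sup_{0\ne\varphi\in C^\infty_c(\R^2)}\frac{\left|\int_{\R^2}\Delta\varphi\,|\nabla\varphi|^2\right|}{\|\Delta\varphi\|_{L^2(\R^2)}^2\|\nabla\varphi\|_{L^2(\R^2)}} .
\]
Ladyzhenskaya's inequality gives $K<\infty$, and any radially decreasing $\varphi$ shows that $K>0$.

\begin{theorem}\label{thm:energy}
We have $\beta(q,\delta)\to1$ if and only if $q\to0$ and $\delta/\sqrt q\to0$. In this limit,
\begin{equation}\label{eq:law}
\beta(q,\delta)-1=(1+o(1))\,q\,\cE\big(\delta/q^{3/2}\big).
\end{equation}
The function $\cE$ is even and continuous, $\cE\ge6$ with equality exactly on $[-\tau_*,\tau_*]$, and $\cE(\tau)/|\tau|\to1/K$ as $|\tau|\to\infty$. If in addition $|\delta|/q^{3/2}\to\infty$, then competitors with a center of symmetry satisfy $w-1\ge(\sqrt2-o(1))(\beta(q,\delta)-1)$.
\end{theorem}

Dropping the volume constraint, we obtain the exact behavior at the sphere of the energy profile of \cite{SW}.

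\begin{corollary}\label{cor:SW}
Let $\beta_0(m)=\inf\{w(\Sigma): m(\Sigma)=m\}$. Then
\[
\beta_0(m)-1=\begin{cases}(2/K+o(1))\sqrt{1-m}&\text{as } m\uparrow1,\\ (6+o(1))(m-1)&\text{as } m\downarrow 1.\end{cases}
\]
\end{corollary}

\begin{remark}
Corollary \ref{cor:SW} measures the failure of Minkowski's inequality $m\ge1$. This inequality is now known to hold with $|H|$ in place of $H$, see \cite{LL,LW}. As stated it fails arbitrarily close to the sphere \cite{Gla,CEK}, because of the term $\int\Delta u|\nabla u|^2$ identified in those papers. The bound $1-m\le o(1)(w-1)$ was obtained in \cite{CE,SW}. A quantitative one-sided bound is given in \cite[Theorem 2.2]{Haw}. Our argument yields $1-m\les(w-1)^2$, but we claim no priority for this one-sided estimate. The point of the corollary is the exact asymptotics.
\end{remark}

Our main result describes the minimizers on the plateau of $\cE$ and slightly beyond it.

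\begin{theorem}\label{thm:main}
There exist $\eps_0,\eta_0>0$ and analytic functions $\tau_\pm(\eps)=\pm\tau_*+O(\eps)$ with the following property. Let $q=\eps^2$ and $\delta=\tau\eps^3$, with $0<\eps\le\eps_0$ and $|\tau|\le\tau_*+\eta_0$. Then \eqref{eq:main} has a minimizer $\Sigma$, which is unique up to similarities. It is strictly convex and, suitably normalized, depends continuously on $\tau$. Moreover:
\begin{enumerate}
\item[(i)] If $\tau_-(\eps)<\tau<\tau_+(\eps)$, the group of Euclidean symmetries of $\Sigma$ is generated by the reflections in three mutually orthogonal planes. In particular $\Sigma$ is not axisymmetric. Up to a similarity, it lies at Hausdorff distance $O(\eps^2)$ from the ellipsoid with semi-axes
\[
1+\sqrt5\,\eps\cos(\theta+2\pi k/3),\quad k=0,1,2,\qquad\text{for some $\theta$ with }\ \cos3\theta=\tau/\tau_*+O(\eps).
\]
\item[(ii)] Otherwise $\Sigma$ is a surface of revolution with an equatorial plane of symmetry. It is oblate if $\tau\le\tau_-(\eps)$ and prolate if $\tau\ge\tau_+(\eps)$.
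\end{enumerate}
\end{theorem}

Here oblate (prolate) means that the polar diameter is shorter (longer) than the equatorial one. In the original variables, the triaxial phase is bounded by the curves
\[
m=1+\frac{1-v}3\pm\frac{20}{63}\sqrt{\frac53}\,(1-v)^{3/2}+O\big((1-v)^2\big).
\]

Two difficulties separate the formal expansions from a proof. Surfaces of almost minimal energy need not be graphs over the sphere. Moreover, the constraints degenerate at the sphere, so that one Lagrange multiplier can be of order $1/\eps$, while we need regularity estimates which are uniform in $\eps$. As in \cite{RS,GNR}, we first parametrize the competitors using the theorems of De Lellis and M\"uller \cite{DM1,DM2}. We then take as unknown the potential in the spinor representation of this parametrization \cite{KPP,CPS}. Square integrable potentials were used for Willmore problems in \cite{Schm,OS}. In this variable $w$, $q$ and $\delta$ are analytic functions on a ball of a Hilbert space, and this ball contains every relevant competitor. Regularity becomes a bootstrap for a first order equation, and a Lyapunov--Schmidt reduction captures the global minimizers.

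\begin{remark}
For $|\tau|>\tau_*+\eta_0$ we determine the energy but not the minimizers. The last assertion of Theorem \ref{thm:energy} shows that the central symmetry is eventually lost, which agrees with the predicted pears and stomatocytes.
\end{remark}

\section{Nearly spherical surfaces}

\subsection{Preliminaries on spherical harmonics and radial graphs}
We will often use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{eq:GN}
\|g\|_p^p\les\|g\|_{H^1}^{p-2}\|g\|^2,\qquad p=3,4,6.
\end{equation}
Let $S[u]=\nabla^2u+u\,{\rm Id}$. Since $\cof S[u]$ is divergence free, we have
\begin{equation}\label{eq:dC}
\cC'(u)y=\av{y\det S[u]}.
\end{equation}
Bochner's formula and integration by parts give
\begin{equation}\label{eq:C}
\cC(u)=-\tfrac14I(u)-\tfrac12\av{u|\nabla u|^2}+\tfrac13\av{u^3},\qquad\text{where } I(u)=\av{\Delta u\,|\nabla u|^2}.
\end{equation}
In particular $\cC$, like $\cQ$, is sequentially weakly continuous on $H^2$.

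On spherical harmonics of degree $k$ we have $\cQ(u)=\frac14(k(k+1)-2)\|u\|^2$ and $\cW=k(k+1)\cQ$. Hence $\cQ\sim\|\cdot\|_{H^1}^2$ and $\cW\sim\|\cdot\|^2_{H^2}$ on $X$. We write $X=X_2\oplus Y$, where $X_2$ consists of the harmonics of degree two and $Y$ is spanned by those of higher degree. Then
\begin{equation}\label{eq:gap}
(\cW-6\cQ)(z_2+y)=(\cW-6\cQ)(y)\sim\|y\|_{H^2}^2\qquad\text{for } z_2\in X_2,\ y\in Y.
\end{equation}
We identify a traceless symmetric matrix $B$ with the function $x\cdot Bx\in X_2$. We set $\cS=\{B\in X_2:\cQ(B)=1\}$ and $\xi(B)=\cC(B)/\tau_*$.

\begin{lemma}\label{lem:two}
Every $B\in\cS$ is conjugate by a rotation to some
\[
B_\theta=\sqrt5\,{\rm diag}\big(\cos\theta,\cos(\theta+2\pi/3),\cos(\theta+4\pi/3)\big),
\]
and $\xi(B_\theta)=\cos3\theta$. Thus $\xi(B)$ determines $B$ up to rotations, and the eigenvalues of $B$ are distinct exactly when $|\xi(B)|<1$. Moreover, $\cC'(B)$ does not vanish identically on $Y$.
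\end{lemma}
\begin{proof}
For $u=x\cdot Bx$ we have $\av{u^2}=\frac2{15}\tr B^2$, $\av{u^3}=\frac8{105}\tr B^3$ and $\av{u|\nabla u|^2}=3\av{u^3}$. Therefore $\cQ(B)=\frac2{15}\tr B^2$ and, by \eqref{eq:C}, $\cC(B)=\frac{16}{63}\tr B^3$. This gives the first claims.

Next, $S[u]=2B|_{T_x\bS}-u\,{\rm Id}$, so that $\det S[u]=4x\cdot(\cof B)x+3u^2$. If this function were orthogonal to $Y$, the polynomial $(x\cdot Bx)^2$ would be divisible by the irreducible polynomial $|x|^2$. This is impossible for a traceless $B\neq0$, and we conclude by \eqref{eq:dC}.
\end{proof}

It is convenient to set $a=r^2$, $M=rm$ and $V=r^3v$, so that $m=Ma^{-1/2}$ and $v=Va^{-3/2}$.

\begin{lemma}\label{lem:graph}
Let $u$ be smooth with $\av u=0$ and $\sigma=\|u\|_{C^1}$ small. The radial graph $\{e^{u(x)}x:x\in\bS\}$ satisfies
\[
w-1=\cW(u)+O(\sigma\|u\|_{H^2}^2),\quad q=\cQ(u)+O(\sigma\|u\|_{H^1}^2),\quad \delta=\cC(u)+O(\sigma^2\|u\|_{H^1}\|u\|_{H^2}).
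\]
\end{lemma}
\begin{proof}
With $J=(1+|\nabla u|^2)^{1/2}$, the area element is $e^{2u}J$ and
\[
H=e^{-u}J^{-1}\big(2-\Delta u+J^{-2}\nabla^2u[\nabla u,\nabla u]\big).
\]
The expansion of $w$ follows directly. We have $\av{e^u\Delta u}=-\av{e^u|\nabla u|^2}$ and $\av{\nabla^2u[\nabla u,\nabla u]}=-\frac12I(u)$. Hence
\begin{align*}
a&=1+\av{2u^2+\tfrac12|\nabla u|^2+\tfrac43u^3+u|\nabla u|^2}+O(\sigma^2\|u\|_{H^1}^2),\\
V&=1+\tfrac92\av{u^2+u^3}+O(\sigma^2\|u\|_{H^1}^2),\\
M&=1+\av{\tfrac12u^2+\tfrac12|\nabla u|^2+\tfrac16u^3+\tfrac12u|\nabla u|^2}-\tfrac14I(u)+O(\sigma^2\|u\|_{H^1}\|u\|_{H^2}).
\end{align*}
Up to errors of the allowed size, $q=\frac12(a-1)-\frac13(V-1)$ and $\delta=(M-1)+\frac13(V-1)-(a-1)$. The quadratic terms in $\delta$ cancel, and the cubic ones give \eqref{eq:C}.
\end{proof}

\subsection{Preliminaries on the spinor representation}
We recall the description of conformal immersions from \cite{KPP,CPS}. We identify $\R^3$ with the imaginary quaternions, with basis $\mathbf i_1,\mathbf i_2,\mathbf i_3$, and use a dot for the Euclidean product on $\bH$. Let $(e_1,e_2)$ be a local orthonormal frame on $\bS$ with $e_1\times e_2=x$. For $\lambda:\bS\to\bH$ we set
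\[
D\lambda=e_2\,\partial_1\lambda-e_1\,\partial_2\lambda=\sum_k\mathbf i_kR_k\lambda,\qquad R_k=(\mathbf i_k\times x)\cdot\nabla .
\]
The operator $D$ is symmetric and commutes with right multiplication by constants. In particular $\av{\bar\lambda D\lambda}$ is real. From $[R_1,R_2]=-R_3$ and its cyclic permutations we get $D^2+D=-\Delta$. Hence on functions of zero mean $D$ has the inverse $(D+1)(-\Delta)^{-1}$, which gains one derivative in $W^{k,p}$ for $1<p<\infty$. For real $\phi$ we have $D\phi=x\times\nabla\phi$, and
\begin{equation}\label{eq:lin}
\mu_1=\tfrac12(\phi+D\phi)\quad\text{satisfies}\quad D\mu_1=-\tfrac12\Delta\phi,\qquad \bar\mu_1\,dx+dx\,\mu_1=d(\phi x).
\end{equation}
For any smooth $\lambda$, the product rule gives
\begin{equation}\label{eq:curl}
d(\bar\lambda\,dx\,\lambda)(e_1,e_2)=2\im(\bar\lambda D\lambda),\qquad {\rm div}(\bar\lambda\,dx\,\lambda)=-2\bar\lambda x\lambda-2\im(\bar\lambda xD\lambda).
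\end{equation}

Since $\bS$ is simply connected, every conformal immersion $f:\bS\to\R^3$ satisfies $df=\bar\lambda\,dx\,\lambda$ for some nowhere vanishing $\lambda$. Then $\partial_1f\times\partial_2f=|\lambda|^2\bar\lambda x\lambda$. By \eqref{eq:curl}, there is a real function $\rho$ such that
\begin{equation}\label{eq:Dirac}
D\lambda=\rho\lambda,\qquad 1+\rho=\tfrac12H|\lambda|^2 .
\end{equation}
If $f$ is an embedding and $\partial_1f\times\partial_2f$ points outward, we thus have
\begin{equation}\label{eq:func}
w=\av{(1+\rho)^2},\quad a=\av{|\lambda|^4},\quad M=\av{(1+\rho)|\lambda|^2},\quad V=\av{f\cdot|\lambda|^2\bar\lambda x\lambda}.
\end{equation}
We also recall that, by Stokes' theorem, the trilinear form
\begin{equation}\label{eq:tri}
(f,g,h)\mapsto\av{f\cdot(\partial_1g\times\partial_2h+\partial_1h\times\partial_2g)}\quad\text{is symmetric.}
\end{equation}

\subsection{An analytic chart}
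Let $\Pi g=g-\av g$ and $T_\rho\mu=D^{-1}\Pi(\rho\mu)$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{eq:T}
\|T_\rho\mu\|_p\les\|\rho\|\,\|\mu\|_p,\qquad p=4,8.
\end{equation}
Given $u\in X$, we look for $\mu\in L^8(\bS,\bH)$ and $c\in\R$ such that
\begin{equation}\label{eq:system}
\mu=T_\rho(1+\mu),\qquad c=\tfrac12\av{\Delta u\,\re\mu},\qquad\text{where }\rho=c-\tfrac12\Delta u .
\end{equation}
By the implicit function theorem, for $u$ in a small closed ball $\cB\subset X$ around $0$ there is a unique small solution, and it depends analytically on $u$.

Set $\lambda=1+\mu\in W^{1,8/5}$. Then $D\lambda=\rho\lambda-\av{\rho\lambda}$, and the second equation in \eqref{eq:system} says that $\re\av{\rho\lambda}=0$. Multiplying on the left by $\bar\lambda$, averaging and using $\av\lambda=1$, we see that $\av{\rho\lambda}$ is real. Hence it vanishes and $D\lambda=\rho\lambda$. By \eqref{eq:curl} and density, there is a unique $f_u\in W^{1,4}$ with zero mean and $df_u=\bar\lambda\,dx\,\lambda$. We define $w(u)$, $q(u)$ and $\delta(u)$ through \eqref{eq:func}, whether or not $f_u$ is an embedding.

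\begin{proposition}\label{prop:chart}
The functions $w,q,\delta$ are analytic on $\cB$, and
\begin{equation}\label{eq:Taylor}
w-1=\cW(u)+O(\|u\|_{H^2}^3),\qquad q=\cQ(u)+O(\|u\|_{H^2}^3),\qquad\delta=\cC(u)+O(\|u\|_{H^2}^4).
\end{equation}
Moreover $\|f_u-(1+u)x\|_\infty\les\|u\|_{H^2}^2$. The functions $q$ and $\delta$ are weakly continuous and $w$ is weakly lower semicontinuous. All three are invariant under $O(3)$, and $f_{u\circ R}=R^{-1}f_u\circ R$ for $R\in O(3)$.
\end{proposition}
\begin{proof}
The expressions in \eqref{eq:func} are continuous polynomials in $(\rho,\lambda)\in L^2\times L^8$, which gives analyticity. By \eqref{eq:lin}, the differential of $u\mapsto f_u$ at $0$ is $u\mapsto ux$. This gives the estimate on $f_u$.

If $z\in X$ is smooth, we can solve \eqref{eq:system} for $u=\eps z$ in $W^{4,4}$. Thus $f_{\eps z}=(1+\eps z)x+O(\eps^2)$ in $C^3$. After a dilation, the image is the radial graph of a function with zero mean which equals $\eps z+O(\eps^2)$ in $C^2$. Lemma \ref{lem:graph} identifies the Taylor coefficients in \eqref{eq:Taylor} on smooth directions, and hence on $X$ by density.

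If $u_n\rightharpoonup u$ in $\cB$, then $\lambda_n$ is bounded in $W^{1,8/5}$ and so precompact in $L^6$. Every limit point of $(\mu_n,c_n)$ is a small solution of \eqref{eq:system}. Hence $\lambda_n\to\lambda$ in $L^6$, $\rho_n\rightharpoonup\rho$ in $L^2$, and $f_{u_n}\to f_u$ uniformly. The continuity properties now follow from \eqref{eq:func}.

Finally, if $Rx=px\bar p$ for a unit quaternion $p$, the spinor of $u\circ R$ is $\bar p(\lambda\circ R)p$. If $R=-{\rm Id}$, it is $\lambda\circ R$. This proves the last claim.
\end{proof}

We shrink $\cB$ so that $V>0$ and $w-1\sim\|u\|_{H^2}^2$ on $\cB$. We now show that the chart contains every surface of small energy, in an essentially unique way.

\begin{proposition}\label{prop:normal}
If $s=(w(\Sigma)-1)^{1/2}$ is small enough, there is a smooth $u\in\cB$ such that $f_u$ is an embedding onto a surface similar to $\Sigma$, and
\[
\|u\|_{H^2}+\|\rho\|+\big\||\lambda|-1\big\|_\infty\les s.
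\]
Moreover, let $u,\tilde u\in\cB$ be smooth and small enough in $H^2$, and assume that $f_u$ and $f_{\tilde u}$ are embeddings. If a similarity $\Theta$ maps $f_u(\bS)$ onto $f_{\tilde u}(\bS)$, then $\Theta\in O(3)$ and $u=\tilde u\circ\Theta$.
\end{proposition}
\begin{proof}
Assume that $r=1$. Surfaces of positive genus have $w\ge\pi/2$ by \cite{MN}. Hence $\Sigma$ is a sphere, and its traceless second fundamental form satisfies $\int_\Sigma|A^\circ|^2=8\pi s^2$. By \cite{DM1,DM2}, a translate of $\Sigma$ has a conformal parametrization $\psi$, with metric $h^2g_{\bS}$, such that
\[
\|\psi-x\|_{H^2}+\|h-1\|_\infty\les s .
\]
The normal $\nu=h^{-2}\partial_1\psi\times\partial_2\psi$ points outward, because the signed volume is positive. The function $U=\frac12Hh=-\frac1{2h}\Delta\psi\cdot\nu$ satisfies $\|U-1\|\les s$.

We now center $U$ in the manner of Hersch \cite{Her}. For $b\in\R^3$, let $\gamma_b$ be the time one map of the conformal field $\nabla(b\cdot x)$. Its stretching factor is $J_b=1-b\cdot x+O(|b|^2)$. Replacing $\psi$ by $\psi\circ\gamma_b$ replaces $U$ by $U_b=J_b\,U\circ\gamma_b$, and $U\mapsto U_b$ is an isometry of $L^2$. The map
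\[
\Xi(b,U)=\av{U_b\,x}=\av{UJ_{-b}\gamma_{-b}}
\]
is smooth on $\R^3\times L^2$, with $\Xi(0,1)=0$ and $\partial_b\Xi(0,1)=-\frac13{\rm Id}$. Thus $\Xi(\cdot,U)$ has a unique small zero $b$, and $|b|\les s$.

The pair $(\lambda,\rho)$ associated with $\psi\circ\gamma_b$ satisfies $|\lambda|=1+O(s)$, $\|\rho\|\les s$ and $\av{\rho x}=0$. By \eqref{eq:Dirac} we have $\|\Pi\lambda\|_{H^1}\les s$, so that $|\av\lambda|=1+O(s)$. We multiply $\lambda$ on the right by $\av\lambda^{-1}$, which changes the surface by a similarity. Define $u\in X$ by $-\frac12\Delta u=\Pi\rho$. Then $(\lambda-1,\av\rho)$ is the small solution of \eqref{eq:system}, and the first claim follows.

For the second claim, write $\Theta f_u=f_{\tilde u}\circ\gamma_b\circ R$ with $b\in\R^3$ and $R\in O(3)$. Let $U=1+\rho$ and $\tilde U=1+\tilde\rho$. Both refer to the outer normal, so $U=\tilde U_b\circ R$. Since both are close to $1$ in $L^2$, so is $J_b$. This forces $b$ to be small, because $J_b\rightharpoonup0$ as $|b|\to\infty$ and $J_b\equiv1$ only for $b=0$. As $\Xi(b,\tilde U)=\Xi(0,\tilde U)=0$, we get $b=0$. Hence $u=\tilde u\circ R$, and $\Theta=R$ by Proposition \ref{prop:chart}.
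\end{proof}

\section{The minimal energy}

\subsection{The limit problem}
We first transfer the inequality defining $K$ to the sphere.

\begin{lemma}\label{lem:K}
For every $\eta>0$ there is $C_\eta$ such that every $u\in H^2(\bS)$ with $\av u=0$ satisfies
\[
|I(u)|\le(K+\eta)\|\Delta u\|^2\cQ(u)^{1/2}+C_\eta\big(\|u\|_{H^1}\|u\|_{H^2}\big)^{3/2}.
\]
If $u$ is even, $K$ may be replaced by $K/\sqrt2$.
\end{lemma}
\begin{proof}
Let $s=\|u\|_{H^2}$ and $t=\|u\|_{H^1}$. If $g$ is supported in a small enough disc, stereographic projection and Ladyzhenskaya's inequality give
\begin{equation}\label{eq:local}
|I(g)|\le\tfrac12(K+\eta)\|\Delta g\|^2\|\nabla g\| .
\end{equation}
By addition, the same holds for $g$ supported in two such antipodal discs, with an extra factor $2^{-1/2}$ if $g$ is even. Choose finitely many smooth even functions $\chi_i\ge0$, each supported in such a pair of discs, with $\sum_i\chi_i^3=1$. By \eqref{eq:GN} and $\|u\|_4\les t$,
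\[
\Big|I(u)-\sum_iI(\chi_iu)\Big|\le C_\eta\av{|\Delta u||u|(|u|+|\nabla u|)+(|u|+|\nabla u|)^3}\le C_\eta(st)^{3/2}.
\]
Minkowski's integral inequality gives $\sum_i\|\chi_ig\|^3\le\|g\|^3$ for every $g$. By H\"older's inequality we deduce that $\sum_i\|\chi_i\Delta u\|^2\|\chi_i\nabla u\|\le\|\Delta u\|^2\|\nabla u\|$. Applying \eqref{eq:local} to each $\chi_iu$, we find
\begin{equation}\label{eq:high}
|I(u)|\le\tfrac12(K+\eta)\|\Delta u\|^2\big(\|\nabla u\|+C_\eta\|u\|\big)+C_\eta(st)^{3/2}.
\end{equation}
Let now $u_L$ be the part of $u$ of degree larger than $L$. Then $\|u-u_L\|_{C^2}\le C_Lt$, so that $|I(u)-I(u_L)|\le C_Lst^2$. Moreover $\|u_L\|\le L^{-1}\|\nabla u_L\|$ and $(1-2L^{-2})\|\nabla u_L\|^2\le4\cQ(u)$. We apply \eqref{eq:high} to $u_L$, with $L$ large depending on $\eta$, and rename $\eta$.
\end{proof}

The test functions for the opposite inequality are concentrated bumps. Fix $\varphi\in C_c^\infty(\R^2)$ with $\int\Delta\varphi|\nabla\varphi|^2<0$. Let $K_\varphi$ be the quotient in the definition of $K$, including the factor $4\sqrt\pi$. It can be taken arbitrarily close to $K$. Let $\varphi_\ell$ be the projection on $X$ of $\ell\varphi(\cdot/\ell)$, written in normal coordinates around a point. The projection changes this function by $O(\ell^3)$ in $C^2$. As $\ell\to0$, the norms $\|\varphi_\ell\|_{C^1}$, $\|\varphi_\ell\|_{H^2}$ and $\ell^{-1}\|\varphi_\ell\|_{H^1}$ stay bounded, and
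\begin{equation}\label{eq:bump}
\cW(\varphi_\ell)\to w_0,\qquad\ell^{-2}\cQ(\varphi_\ell)\to q_0,\qquad\ell^{-1}\cC(\varphi_\ell)\to c_0=K_\varphi w_0\sqrt{q_0},
\end{equation}
where $16\pi w_0=\int(\Delta\varphi)^2$ and $16\pi q_0=\int|\nabla\varphi|^2$.

\begin{lemma}\label{lem:E}
The function $\cT=\cC/\cQ^{3/2}$ has no local extremum on $X\setminus\{0\}$. The infimum defining $\cE$ is attained, and $\cE$ has the properties listed in Theorem \ref{thm:energy}.
\end{lemma}
\begin{proof}
Fix $z\ne0$ and $\sigma\neq0$. By \eqref{eq:dC}, the mixed terms in $\cQ(z+\sigma\varphi_\ell)$ and $\cC(z+\sigma\varphi_\ell)$ are multiples of
\[
\av{\varphi_\ell\tr S[z]},\qquad\av{\varphi_\ell\det S[z]},\qquad\av{\varphi_\ell\cof S[z]:S[\varphi_\ell]}.
\]
These are $o(\ell)$, since $S[z]\in L^2$, while $\varphi_\ell$ is $O(\ell)$ on a shrinking disc and $O(\ell^3)$ elsewhere. Therefore
\[
\cT(z+\sigma\varphi_\ell)=\cT(z)+c_0\cQ(z)^{-3/2}\sigma^3\ell+o(\ell).
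\]
Taking $\sigma$ small and of either sign proves the first claim.

The function $\cT$ is odd and, by \eqref{eq:bump}, unbounded on the connected set $X\setminus\{0\}$. Hence $\cE$ is even and finite. By weak compactness, the infimum is attained and $\cE$ is lower semicontinuous. Upper semicontinuity follows from the first claim and the intermediate value theorem. By \eqref{eq:gap} and Lemma \ref{lem:two}, $\cE\ge6$ with equality exactly on $[-\tau_*,\tau_*]$.

If $\cQ(z)=1$, then \eqref{eq:C} and Lemma \ref{lem:K} give $|\cC(z)|\le(K+\eta)\cW(z)+C_\eta\cW(z)^{3/4}$. Thus $\liminf\cE(\tau)/|\tau|\ge1/K$. Conversely, $\cT(\varphi_\ell)$ takes every large value as $\ell\to0$, and \eqref{eq:bump} yields $\limsup\cE(\tau)/|\tau|\le1/K_\varphi$.
\end{proof}

\subsection{An estimate for concentrated deformations}
When $q$ is much smaller than $w-1$, the errors in \eqref{eq:Taylor} are too large. The next estimate replaces them.

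\begin{proposition}\label{prop:sharp}
If $s=(w(\Sigma)-1)^{1/2}$ is small enough, then $q\les s^2$ and, for every $\eta\in(0,1)$,
\begin{equation}\label{eq:sharp}
|\delta|\le(K+\eta+Cs)\,s^2q^{1/2}+C_\eta\, s^{3/2}q^{3/4}.
\end{equation}
In particular $|\delta|\les s^2q^{1/2}$. If $\Sigma$ has a center of symmetry, $K$ may be replaced by $K/\sqrt2$.
\end{proposition}
\begin{proof}
Let $\lambda=1+\mu$ and $\rho$ be given by Proposition \ref{prop:normal}, and let $t=\|\mu\|$. By \eqref{eq:Dirac}, $t\le\|\mu\|_{H^1}\les s$. Let $\phi$ be the function with zero mean such that
\begin{equation}\label{eq:phi}
-\tfrac12\Delta\phi=\re D\mu=\rho\,(1+\re\mu).
\end{equation}
Averaging gives $|\av\rho|\les st$. Since $s^2=\|\rho\|^2+2\av\rho$ and $|\lambda|\le1+Cs$, we get
\begin{equation}\label{eq:Dphi}
\tfrac14\|\Delta\phi\|^2\le s^2+C(s^3+st).
\end{equation}

Write $\mu=\mu_1+\mu_2$ with $\mu_1$ as in \eqref{eq:lin}. Since $\bar\lambda D\lambda$ is real,
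\[
D\mu_2=\im D\mu=\rho\im\mu=-\im(\bar\mu D\mu).
\]
By \eqref{eq:curl} applied to $\mu$, the last expression is the divergence of a field bounded by $C|\mu|^2$. Together with \eqref{eq:T} and \eqref{eq:GN}, this gives
\begin{equation}\label{eq:mu2}
\|\mu_2\|\les\|\mu\|_4^2\les st,\qquad\|\mu_2\|_4\les s\|\mu\|_4 .
\end{equation}
Hence $\|\phi\|_{H^1}=2\|\mu_1\|\sim t$. From \eqref{eq:phi} and $\av{\rho x}=0$ we get $|\av{\phi x}|\les st$, so that also $\cQ(\phi)\sim t^2$.

We now expand $a$, $V$ and $M$. Since $\mu$ is bounded and $\|\mu\|_3^3\les st^2$,
\begin{equation}\label{eq:a}
a=1+2\|\mu\|^2+4\|\re\mu\|^2+O(st^2)=1+\av{\tfrac32\phi^2+\tfrac12|\nabla\phi|^2}+O(st^2).
\end{equation}
Let $g=f_u-x$. By \eqref{eq:lin} and \eqref{eq:mu2} we have $\|\nabla(g-\phi x)\|\les st$. Also $\|\nabla g\|\les t$ and $\|g\|_\infty\les\|\mu\|_4\les s$. From $a=\frac12\|\nabla f_u\|^2$ and \eqref{eq:tri} we obtain
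\[
a=1+2\av{g\cdot x}+\tfrac12\|\nabla g\|^2,\qquad V=1+3\av{g\cdot x}+3\av{x\cdot\partial_1g\times\partial_2g}+O(st^2).
\]
Replacing $g$ by $\phi x$ in the quadratic terms, we find $V-1-\frac32(a-1)=-3\cQ(\phi)+O(st^2)$. Thus
\begin{equation}\label{eq:q}
q=\cQ(\phi)+O(st^2)\sim t^2 .
\end{equation}

Next, by \eqref{eq:Dirac} and the symmetry of $D$,
\[
M=1+\|\mu\|^2+\av{\mu\cdot D\mu}=1+\|\mu\|^2+\tfrac14\|\nabla\phi\|^2+\av{\rho\im\mu\cdot(2\mu_1+\mu_2)}.
\]
By \eqref{eq:mu2}, the last term equals $2\av{\rho|\im\mu_1|^2}=\frac12\av{\rho|\nabla\phi|^2}$ up to an error $O(\|\rho\|\|\mu\|_4\|\mu_2\|_4)=O(s^3t)$. By \eqref{eq:phi} and \eqref{eq:GN}, replacing $\rho$ by $-\frac12\Delta\phi$ costs $O(\|\rho\|\|\mu\|_6\|\nabla\phi\|_6^2)=O(s^3t)$. Hence
\[
M=1+\av{\tfrac14\phi^2+\tfrac12|\nabla\phi|^2}-\tfrac14I(\phi)+O(st^2+s^3t).
\]
Combining this with \eqref{eq:a} and \eqref{eq:q}, we arrive at
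\[
\delta=-\tfrac14I(\phi)+O(st^2+s^3t).
\]
Now \eqref{eq:sharp} follows from Lemma \ref{lem:K}, \eqref{eq:Dphi} and \eqref{eq:q}. If $\Sigma$ has a center of symmetry, then $u$ is even by Proposition \ref{prop:normal}. So are $\lambda$ and $\phi$, and we can use the constant $K/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
If $\beta\to1$, Proposition \ref{prop:sharp} gives $q\to0$ and $\delta/\sqrt q\to0$. Conversely, consider a sequence $(q_n,\delta_n)$ with these two properties and let $\tau_n=\delta_n/q_n^{3/2}$. By Lemma \ref{lem:E}, the right-hand side of \eqref{eq:law} tends to zero. It is enough to prove \eqref{eq:law} when $\tau_n\to\tau\in\R$ and when $|\tau_n|\to\infty$.

Assume first that $\tau_n\to\tau$, and let $z$ be optimal for $\cE(\tau)$. By Lemma \ref{lem:E} and density, there are smooth $z_\pm\in X$, as close to $z$ as we wish, with $\cT(z_-)<\tau<\cT(z_+)$. Let $z_\theta$, $\theta\in[-1,1]$, be the segment between them, normalized so that $\cQ(z_\theta)=1$. For $\sigma\in[\frac12\sqrt{q_n},2\sqrt{q_n}]$, Lemma \ref{lem:graph} shows that the radial graph of $\sigma z_\theta$ satisfies, uniformly in $(\sigma,\theta)$,
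\[
q=(1+o(1))\sigma^2,\qquad\delta/q^{3/2}=\cT(z_\theta)+o(1),\qquad(w-1)/q=\cW(z_\theta)+o(1).
\]
By the Poincar\'e--Miranda theorem, one of these graphs has $(q,\delta)=(q_n,\delta_n)$. This gives the upper bound. For the lower bound, Proposition \ref{prop:normal} allows us to represent almost minimizers by $u_n=\sqrt{q_n}\,z_n$, with $z_n$ bounded in $X$. By \eqref{eq:Taylor}, every weak limit point of $z_n$ is admissible for $\cE(\tau)$. We conclude by the lower semicontinuity of $\cW$.

Assume now that $|\tau_n|\to\infty$. By Lemma \ref{lem:graph} and \eqref{eq:bump}, as $(\sigma,\ell)\to0$ the radial graph of $\pm\sigma\varphi_\ell$ satisfies
\[
q=(q_0+o(1))\sigma^2\ell^2,\qquad\delta=\pm(c_0+o(1))\sigma^3\ell,\qquad w-1=(w_0+o(1))\sigma^2 .
\]
We choose the sign of $\delta_n$, and use $(\log(q_0\sigma^2\ell^2),\log(c_0\sigma^3\ell))$ as parameters. On the unit disc around $(\log q_n,\log|\delta_n|)$, $\sigma^2$ is of order $|\delta_n|/\sqrt{q_n}$ and $\ell^2$ is of order $1/|\tau_n|$. Both tend to zero, so on this disc $(\log q,\log|\delta|)$ differs from the identity by $o(1)$. By Brouwer's theorem one of the graphs is admissible, and it has $w-1=(1+o(1))|\delta_n|/(K_\varphi\sqrt{q_n})$.

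For the lower bound we only need to consider competitors with $s\to0$. Since $|\delta_n|\les s^2\sqrt{q_n}$, we have $q_n/s^2\to0$. Then \eqref{eq:sharp} gives $|\delta_n|\le(K+o(1))s^2\sqrt{q_n}$, with $K/\sqrt2$ in the centrally symmetric case. This proves \eqref{eq:law} and the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SW}]
Let $m=1-h$ with $h\downarrow0$. The upper bound follows from Theorem \ref{thm:energy} with $(q,\delta)=(h,-2h)$. Almost minimizers have $s\to0$, hence $q\to0$, and $|\delta|=h+q$. Thus $|\delta|/q^{3/2}\to\infty$, and
\[
(K+o(1))s^2\ge\frac{h+q}{\sqrt q}\ge2\sqrt h .
\]
If $m=1+h$, the upper bound is given by $(q,\delta)=(h,0)$. Almost minimizers then have $\|u\|_{H^2}^2\les h$. By \eqref{eq:Taylor} and \eqref{eq:gap}, they satisfy $q=h+O(h^{3/2})$ and $w-1\ge6q-Ch^{3/2}$.
\end{proof}

\section{Regularity}

We now prove that constrained critical points in $\cB$ are smooth. The estimate allows a multiplier of order $1/\eps$, because the differential of $\delta$ vanishes to second order at the sphere.

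\begin{proposition}\label{prop:reg}
For every $\Lambda>0$ there are $\eps_\Lambda,C_\Lambda>0$ such that the following holds for $\eps\le\eps_\Lambda$. Assume that $u\in X$ satisfies $\|u\|_{H^2}\le\Lambda\eps$ and
\begin{equation}\label{eq:EL}
w'(u)=\alpha_1q'(u)+\alpha_2\delta'(u),\qquad|\alpha_1|+\eps|\alpha_2|\le\Lambda .
\end{equation}
Then $u$ and $f_u$ are smooth and $\|f_u-x\|_{C^2}\le C_\Lambda\eps$. In particular $f_u$ is an embedding onto a strictly convex surface.
\end{proposition}
\begin{proof}
We use the variable $\rho_0=-\frac12\Delta u$. It lies in the space $Z$ of $L^2$ functions orthogonal to the affine ones. Let $P$ be the orthogonal projection on $Z$. In this proof, a prime denotes the gradient in $Z$. We claim that the maps $c'$, $q'$ and $\delta'$ have the following properties:
\begin{enumerate}
\item[(a)] they are analytic near $0$ from $Z$ to $L^4$;
\item[(b)] they are analytic near $0$ from $Z\cap L^4$ to $W^{1,4}$;
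\item[(c)] their values lie in $W^{k+1,4}$ whenever $\rho_0\in W^{k,4}$ is small in $L^2$.
\end{enumerate}

Differentiating \eqref{eq:Dirac} in a direction $\dot\rho_0$ gives
\[
(D-\rho)\dot\lambda=\dot\rho\lambda,\qquad\langle\dot\lambda\rangle=0,\qquad\dot\rho=\dot\rho_0+\dot c.
\]
Testing with $\lambda$, we find $\av{\dot\rho|\lambda|^2}=0$, that is, $c'=-P(|\lambda|^2)/\|\lambda\|^2$. By \eqref{eq:func} and \eqref{eq:tri},
\[
\dot a=4\big\langle|\lambda|^2\lambda\cdot\dot\lambda\big\rangle,\qquad\dot M=2\big\langle(1+\rho)\lambda\cdot\dot\lambda\big\rangle,\qquad\dot V=\tfrac32\big\langle f_u\cdot(|\lambda|^2\bar\lambda x\lambda)^{\textstyle\cdot}\big\rangle .
\]
Each of these has the form $\langle N\cdot\dot\lambda\rangle$. Here $N$ is either $2(1+\rho)\lambda$ or a polynomial in $(x,f_u,\lambda)$ which is cubic in $\lambda$. In all cases $N\in L^{8/5}$. By \eqref{eq:T} we can define
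\[
\zeta=({\rm Id}-T_\rho)^{-1}D^{-1}\Pi N\in L^8,
\]
and $(D-\rho)\zeta-N$ is constant. Therefore $\langle N\cdot\dot\lambda\rangle=\av{\dot\rho\,\zeta\cdot\lambda}$, and the corresponding gradient is
\[
P(\zeta\cdot\lambda)+\av{\zeta\cdot\lambda}c'.
\]
The gradients $q'$ and $\delta'$ are combinations of these, with coefficients that are analytic in $(a,M,V)$. Since $\lambda$ and $\zeta$ are analytic with values in $L^8$, we get (a). If $\rho$ is small in $L^4$, then $T_\rho$ is a contraction on the algebra $W^{1,4}$ and $N\in L^4$, which gives (b). If $\rho\in W^{k,4}$, a bootstrap in the equations for $\lambda$ and $\zeta$ shows that both lie in $W^{k+1,4}$. This gives (c).

Since $w=(1+c)^2+\|\rho_0\|^2$, equation \eqref{eq:EL} reads
\begin{equation}\label{eq:EL2}
2\rho_0=-2(1+c)c'+\alpha_1q'+\alpha_2\delta'.
\end{equation}
All three gradients vanish at $0$. By \eqref{eq:Taylor}, so does the differential of $\delta'$. Thus (a) gives
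\[
\|\rho_0\|_4\le C_\Lambda\big(\|\rho_0\|+\eps^{-1}\|\rho_0\|^2\big)\le C_\Lambda\eps .
\]
In the same way, (b) then gives $\|\rho_0\|_{W^{1,4}}\le C_\Lambda\eps$. By \eqref{eq:system} we get $\|\mu\|_{C^1}\les\|\mu\|_{W^{2,4}}\le C_\Lambda\eps$, which is the estimate on $f_u$. Smoothness follows from (c) and \eqref{eq:EL2} by induction.
\end{proof}

\section{Proof of the main result}

We first reduce the problem in $\cB$ to two variables, and then return to surfaces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:chart}, the functions
\[
w_\eps(z)=\eps^{-2}(w(\eps z)-1),\qquad q_\eps(z)=\eps^{-2}q(\eps z),\qquad\delta_\eps(z)=\eps^{-3}\delta(\eps z)
\]
are jointly analytic in $(\eps,z)$. For $\eps=0$ they reduce to $\cW$, $\cQ$ and $\cC$. Since $\cS$ is compact, all the neighborhoods below can be chosen independent of $B\in\cS$.

For $\eps$ and $y\in Y$ small, there is a unique $\varrho$ close to $1$ such that $z(\eps,B,y)=\varrho B+y$ satisfies $q_\eps(z)=1$. This parametrizes $\{q_\eps=1\}$ near $\cS$. We set
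\[
F(\eps,B,y)=w_\eps(z)-6,\qquad\Gamma(\eps,B,y)=\delta_\eps(z).
\]
By \eqref{eq:gap}, $F(0,B,y)=(\cW-6\cQ)(y)$ is a coercive quadratic form. By Lemma \ref{lem:two}, $\Gamma(0,B,0)=\tau_*\xi(B)$ and $\partial_y\Gamma(0,B,0)=\cC'(B)|_Y\ne0$. For $\eps$ and $\kappa$ small, the equation
\begin{equation}\label{eq:LS}
\partial_y(F-\kappa\Gamma)=0
\end{equation}
thus has a unique small solution $y(\eps,\kappa,B)=O(|\eps|+|\kappa|)$. It is analytic and $O(3)$-equivariant.

For $B=B_\theta$, the value of $F-\kappa\Gamma$ at this solution is analytic, even and $2\pi/3$-periodic in $\theta$. It can therefore be written as $G(\eps,\kappa,\xi)$, where $\xi=\cos3\theta$ and $G$ is analytic near $\{(0,0)\}\times[-1,1]$. By \eqref{eq:LS}, at the same point we have
\begin{equation}\label{eq:env}
\Gamma=-G_\kappa,\qquad F=G-\kappa G_\kappa .
\end{equation}
Moreover,
\[
G(0,\kappa,\xi)=-\tau_*\xi\kappa-b(\xi)\kappa^2+O(\kappa^3),\qquad b(\xi)=\max_{y\in Y}\big(\cC'(B)y-F(0,B,y)\big)>0 .
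\]
We can thus fix $\kappa_0>0$ such that $G_{\kappa\kappa}$ and $G_{\kappa\xi}$ are bounded above by a negative constant for $|\eps|,|\kappa|\le\kappa_0$ and $|\xi|\le1$.

For small $\eps$, the zero set of $G_\xi$ is then an analytic graph $\kappa=\kappa^*(\eps,\xi)$ with $\kappa^*(0,\xi)=0$, and $G_\xi$ has the sign of $\kappa^*-\kappa$. The function
\[
T(\eps,\xi)=-G_\kappa(\eps,\kappa^*(\eps,\xi),\xi)
\]
equals $\tau_*\xi+O(\eps)$ in $C^1$, so it is strictly increasing in $\xi$. We define $\tau_\pm(\eps)=T(\eps,\pm1)$. In the $(\kappa,\xi)$ plane, consider the path
\[
\mathcal P=\{\xi=-1,\ -\kappa_0\le\kappa\le\kappa^*\}\cup\{|\xi|\le1,\ \kappa=\kappa^*\}\cup\{\xi=1,\ \kappa^*\le\kappa\le\kappa_0\}.
\]
The function $-G_\kappa$ is strictly increasing along $\mathcal P$, with derivative bounded away from zero on the two segments. Hence, if $\eps_0$ and $\eta_0$ are small, for $|\tau|\le\tau_*+\eta_0$ there is exactly one point $(\kappa_\tau,\xi_\tau)\in\mathcal P$ where $-G_\kappa=\tau$. It depends continuously on $\tau$ and satisfies $|\kappa_\tau|\les\eps+\eta_0$. Moreover $|\xi_\tau|<1$ exactly when $\tau_-<\tau<\tau_+$. Let $\theta\in[0,\pi/3]$ be such that $\cos3\theta=\xi_\tau$, and set
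\[
u_\tau=\eps\,z\big(\eps,B_\theta,y(\eps,\kappa_\tau,B_\theta)\big).
\]
By construction, $q(u_\tau)=\eps^2$, $\delta(u_\tau)=\tau\eps^3$ and $w(u_\tau)\le1+(6+C(\eps+\eta_0))\eps^2$.

We claim that up to rotations $u_\tau$ is the only solution of
\begin{equation}\label{eq:relaxed}
\min\{w(u)\ :\ u\in\cB,\ q(u)=\eps^2,\ \delta(u)=\tau\eps^3\}.
\end{equation}
A minimizer $u=\eps z$ exists by Proposition \ref{prop:chart}. Comparison with $u_\tau$ gives $\|z\|_{H^2}\les1$. By \eqref{eq:gap}, the component $y$ of $z$ in $Y$ then satisfies $\|y\|^2_{H^2}\les\eps+\eta_0$. Hence $z=z(\eps,B,y)$ for some $B\in\cS$. Since $\partial_y\Gamma$ is bounded away from zero, minimality with respect to $y$ gives \eqref{eq:LS}, with a multiplier satisfying $|\kappa|\les\eps+\|y\|_{H^2}$. For $\eps_0$ and $\eta_0$ small, we deduce that $|\kappa|<\kappa_0$ and $y=y(\eps,\kappa,B)$.

Since $G_{\kappa\kappa}<0$, the level set $\{-G_\kappa=\tau\}$ is a graph over $\xi$ near $(\kappa,\xi(B))$. By \eqref{eq:env}, its points with $|\xi|\le1$ give competitors for \eqref{eq:relaxed}. Along this graph $F=G+\kappa\tau$, so that $dF/d\xi=G_\xi$. Minimality now implies
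\[
G_\xi=0\ \text{ if }|\xi(B)|<1,\qquad G_\xi\le0\ \text{ if }\xi(B)=1,\qquad G_\xi\ge0\ \text{ if }\xi(B)=-1 .
\]
This says exactly that $(\kappa,\xi(B))\in\mathcal P$. Thus $(\kappa,\xi(B))=(\kappa_\tau,\xi_\tau)$, and the claim follows from Lemma \ref{lem:two} and equivariance.

We now return to surfaces. The matrix $B_\theta$ is a critical point of $B\mapsto G(\eps,\kappa_\tau,\xi(B))$ on $\cS$, because either $G_\xi=0$ or $\xi$ is extremal there. Together with \eqref{eq:LS}, this shows that $z=u_\tau/\eps$ is a critical point of $w_\eps-\kappa_\tau\delta_\eps$ on $\{q_\eps=1\}$. Hence \eqref{eq:EL} holds with $\alpha_2=\kappa_\tau/\eps$. Testing with $z$ and using $q_\eps'(z)z=2+O(\eps)$ gives $|\alpha_1|\les1$. By Proposition \ref{prop:reg}, $\Sigma=f_{u_\tau}(\bS)$ is a smooth strictly convex surface, and it is admissible for \eqref{eq:main}.

Let $\Sigma'$ be any admissible surface with $w(\Sigma')\le w(\Sigma)$. By Proposition \ref{prop:normal}, it is represented by a competitor for \eqref{eq:relaxed}, which must be a rotation of $u_\tau$. Therefore $\Sigma$ is the unique minimizer of \eqref{eq:main} up to similarities.

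It remains to describe $\Sigma$. By Propositions \ref{prop:chart} and \ref{prop:normal}, its symmetry group is the stabilizer of $u_\tau$ in $O(3)$. By equivariance, and since the component of $u_\tau$ in $X_2$ is a positive multiple of $B_\theta$, this is also the stabilizer of $B_\theta$. Furthermore, Proposition \ref{prop:chart} gives
\[
\big\|f_{u_\tau}-(1+\eps\,x\cdot B_\theta x)x\big\|_\infty\les\eps(\eps+|\kappa_\tau|).
\]
If $\tau_-<\tau<\tau_+$, the eigenvalues of $B_\theta$ are distinct, $\kappa_\tau=O(\eps)$ and $\xi_\tau=\tau/\tau_*+O(\eps)$. This gives (i). Otherwise $\xi_\tau=\pm1$, and $B_\theta$ is conjugate to $\pm\sqrt5\,{\rm diag}(1,-\frac12,-\frac12)$. This gives (ii).
\end{proof}

\end{document}
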